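\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ACA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\any}{{\ast}}
\newcommand{\pers}{\Upsilon_{\mu}(\ACA)}

\title{On the Complexity of Quasi-Nilpotency of Cellular Automata:
  A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A cellular automaton is quasi-nilpotent when its $\mu$-limit set,
  which describes what remains visible in the long run from a random
  configuration, has only one element. L.~Boyer, V.~Poupet and
  G.~Theyssier proved that this property is neither recursively
  enumerable nor co-recursively enumerable. We give a short,
  self-contained proof of their theorem. It uses one local rule of
  radius~1, which adds three states to the usual simulation of a Turing
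  machine and is written out in six lines. Complementing one set of
  states in this rule turns one half of the theorem into the other. The
  proof covers all Bernoulli measures with full support at once.
\end{abstract}

\section{Introduction}

A cellular automaton (CA for short) is specified by a finite table, yet
very little about its long term behavior can be read from that table.
The classical example concerns the limit set, made of the
configurations that can occur arbitrarily late~\cite{CPY}. J.~Kari
showed that no algorithm decides whether this set is a singleton, that
is, whether the CA is nilpotent~\cite{Kari}.

The limit set records every possible evolution, however unlikely.
P.~K{\r u}rka and A.~Maass~\cite{KM} proposed to draw the initial
configuration according to a measure $\mu$, and to discard the words
whose probability tends to~$0$. This defines the $\mu$-limit set, and
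the corresponding analogue of nilpotency is called
$\mu$-quasi-nilpotency (or $\mu$-nilpotency).

The main theorem of L.~Boyer, V.~Poupet and G.~Theyssier~\cite{BPT}
states that the quasi-nilpotent CA form a set that is neither
recursively enumerable nor co-recursively enumerable. Their proof uses
a characterization of the $\mu$-limit sets of non sensitive CA, and two
different automata, with four and seven kinds of signals on top of a
Turing machine. In the second automaton, computation zones invade and
reset each other, and these invasions must be controlled. Stronger
results came later: a Rice theorem~\cite{Del} and the
$\Pi^0_3$-completeness of quasi-nilpotency~\cite{BDPST}. They rest on a
heavier construction, in which colliding counters compare their ages in
order to clean the configuration. The same technique serves for limit
measures~\cite{HS} and for generic nilpotency~\cite{Torma}.

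In this paper, we prove the theorem of~\cite{BPT} directly from the
halting problem. Computations take place in finite blocks separated by
empty cells. A block repeatedly grows by one cell and runs a Turing
machine for a time proportional to its length. Depending on the
outcome, it either continues or erases itself. Blocks never merge,
never split and never write on each other: a block that has no room to
grow just waits. So the only global question is whether blocks can keep
each other waiting forever, and one long run of empty cells is enough
to rule this out. Since the rule does not care which outcome is the
fatal one, it gives both halves of the theorem.

Several ingredients are borrowed. Inside a block, the clock comes from
the first automaton of~\cite{BPT}: the right border constantly emits
left-moving signals, which lead to erasure unless a right-moving signal
overrides them and restarts the computation. Restarting on a larger
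zone is the idea behind the second automaton of~\cite{BPT}. Making the
disappearance of finite patterns depend on a Turing machine is also a
familiar theme, see K.~Sutner~\cite{Sutner} and J.~Favereau and
V.~Salo~\cite{FS}. Our contribution is to combine these ideas in a way
that needs no merging, no separate signal layer and no second
construction.

\section{Definitions}
\label{sec:defi}

We only need one-dimensional CA of radius~1. Such a CA $\ACA$ has a
finite set of \emph{states} $Q$ and a \emph{local rule}
$\delta:Q^3\to Q$. It acts on \emph{configurations} $c\in Q^\ZZ$ by
$\ACA(c)_i=\delta(c_{i-1},c_i,c_{i+1})$.

The \emph{cylinder} $[u]_i$ consists of the configurations in which the
word $u$ is written from position $i$ on, and we write $[u]$ for
$[u]_0$. Under a \emph{complete Bernoulli measure} $\mu$, the cells are
independent and identically distributed, and each state has positive
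probability. The law of the configuration at time $t$ is
$\ACA^t\mu=\mu\circ\ACA^{-t}$. It is shift-invariant.

\begin{definition}[Persistent set]
  A word $u$ is \emph{vanishing} if $\ACA^t\mu([u])\to0$ as
  $t\to\infty$, and \emph{persistent} otherwise. The \emph{$\mu$-limit
  set}, or \emph{persistent set}, $\pers$ is the set of configurations
  all of whose finite subwords are persistent.
\end{definition}

\begin{definition}[Quasi-nilpotency]
  $\ACA$ is \emph{$\mu$-quasi-nilpotent} if $\pers$ has exactly one
  element.
\end{definition}

Our automata have a distinguished state $0$, which marks empty cells.

\begin{definition}[Blocks and spaced configurations]
  A \emph{block} of $c$ is a finite nonempty interval $[a,b]$ of cells
  in nonzero states such that $c_{a-1}=c_{b+1}=0$. The configuration
  $c$ is \emph{spaced} if it contains arbitrarily long runs of $0$ on
  both sides of every cell.
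\end{definition}

In a spaced configuration, every nonzero cell belongs to a block.

\section{Properties of Persistent Sets}
\label{sec:prop}

We use only two elementary facts about persistent sets. The first is
noted in~\cite{BPT}, and we include its proof for completeness. In both
lemmas, $\mu$ is a complete Bernoulli measure.

\begin{lemma}
  \label{lem:states}
  $\ACA$ is $\mu$-quasi-nilpotent if and only if exactly one state is
  persistent.
\end{lemma}
\begin{proof}
  Subwords of persistent words are persistent. Moreover, every
  persistent word $u$ has a persistent extension $puq$ with $p,q\in Q$,
  because $\ACA^t\mu([u])=\sum_{p,q}\ACA^t\mu([puq])$. By repeated
  extension, the persistent states are exactly those that occur in
  $\pers$. Being shift-invariant, this set is a singleton if and only
  if exactly one state occurs in it.\qed
\end{proof}

\begin{lemma}
  \label{lem:criteria}
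  \begin{enumerate}
  \item If, from every spaced configuration, every cell eventually
    stays in state $0$, then $\ACA$ is $\mu$-quasi-nilpotent.
  \item If there is a cylinder $U$ such that $\ACA^t(c)_0\neq0$ and
    $\ACA^t(c)_1=0$ for all $c\in U$ and all $t$, then $\ACA$ is not
    $\mu$-quasi-nilpotent.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By independence, almost every configuration is spaced. In the first
  case, dominated convergence thus gives $\ACA^t\mu([0])\to1$, so $0$
  is the only persistent state. In the second case, $\ACA^t\mu([0])$
  and $\sum_{q\neq0}\ACA^t\mu([q])$ are both at least $\mu(U)>0$ for
  all $t$, so two states are persistent. Lemma~\ref{lem:states}
  concludes.\qed
\end{proof}

\section{Undecidability Results}
\label{sec:undeci}

Fix a complete Bernoulli measure $\mu$ on each alphabet, for instance
the uniform one. The construction below does not depend on this choice.

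\begin{theorem}
  \label{theo:main}
  The set of $\mu$-quasi-nilpotent CA is neither recursively enumerable
  nor co-recursively enumerable, even among CA of radius~1.
\end{theorem}

\begin{proof}
  Let $M$ be a Turing machine with tape cells $1,2,\dots$, started on
  cell $1$ of a blank tape. We may assume that $M$ never leaves the
  tape and can halt only on cell $1$ (it marks this cell and walks back
  to it before halting). After halting, its configuration stays fixed.

  Let $\Gamma$ be the finite set of descriptions of a tape cell: a tape
  symbol, together with the state of $M$ if the head is there. Let
  $B\in\Gamma$ be the blank without head, $s\in\Gamma$ the blank
  carrying the head in its initial state, and $H\subseteq\Gamma$ the
  set of descriptions carrying a halted head. Write $m^t_i\in\Gamma$
  for the description of cell $i$ at time $t$, and put $m^t_0=B$. As
  usual, one can compute from $M$ a map $f:\Gamma^3\to\Gamma$ such that
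  \[
  m^0_1=s,\qquad m^t_i=B\ \ (i>t+1),\qquad
  m^{t+1}_i=f(m^t_{i-1},m^t_i,m^t_{i+1})\ \ (i\geq1).
  \]
  If $M$ halts, then $m^t_1\in H$ for all large $t$. Otherwise
  $m^t_1\notin H$ for all $t$.

  \paragraph{The automaton.}
  Let $P$ be either $H$ or $\Gamma\setminus H$. The CA $\ACA$ has
  states $\Gamma\sqcup\{0,\sL,\sR\}$. Its local rule is given by the
  first line that applies in the following table. The symbol $\any$
  stands for any state, and in the last line $f$ reads $0$, $\sL$ and
  $\sR$ as $B$.
  \[
  \begin{array}{l@{\qquad}l@{\quad\mapsto\quad}l}
    (1) & 0\,0\,\sR & s\\
    (2) & \any\,0\,\any & 0\\
    (3) & 0\,\sL\,\any & 0\\
    (4) & \sR\,\any\,\any\ \text{ or }\ 0\,\sR\,\any\ \text{ or }\
          0\,p\,\sL\ \text{ with } p\in P & \sR\\
    (5) & \any\,\any\,\sL\ \text{ or }\ \any\,\any\,0 & \sL\\
    (6) & x\,y\,z & f(x,y,z)
  \end{array}
  \]

  \paragraph{How blocks move.}
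  Only line (1) fills an empty cell, and only line (3) empties a
  nonzero one. When line (1) fills a cell, the empty cell on its left
  stays empty. Hence, in one step, a block $[a,b]$ of $c$
  \begin{itemize}
  \item \emph{shrinks} to $[a+1,b]$ if $c_a=\sL$ (and \emph{dies} if
    also $a=b$);
  \item \emph{grows} to $[a-1,b]$ if $c_a=\sR$ and $c_{a-2}=0$;
  \item remains $[a,b]$ otherwise.
  \end{itemize}
  So blocks never merge or split, no new block appears, and the right
  end of a block does not move as long as the block lives. A block
  whose first state is $\sR$ keeps this first state until it grows, by
  line (4). A block with content $\sL^n$ dies in $n$ steps, by lines
  (3) and (5).

  \paragraph{What happens after a growth.}
  Suppose that a block has just grown to length $n\geq2$. Number its
  cells from $1$ to $n$, and count time from this moment. We claim
  that, whatever the block contained before, its content at time $t$
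  \[
  \begin{array}{l@{\qquad}l}
    \text{begins with }\ m^t_1\cdots m^t_{t+1}\,\sR\,\sR
    & \text{for } 0\leq t\leq n-2,\\[3pt]
    \text{equals }\ m^t_1\cdots m^t_{2n-2-t}\,\sL^{t-n+2}
    & \text{for } n-1\leq t\leq 2n-3,
  \end{array}
  \]
  where the second $\sR$ is omitted when $t=n-2$ (see
  Figure~\ref{fig:test}).

  At time $0$ this follows from lines (1) and (4), since cell $2$ was
  in state $\sR$ one step earlier. We continue by induction, noting
  that the block does not move while its first state is in $\Gamma$.
  \begin{itemize}
  \item If $t<n-2$, cells $1,\dots,t+2$ use line (6). They take the
    states $m^{t+1}_i$, because $m^t_0=m^t_{t+2}=m^t_{t+3}=B$. Line (4)
    moves the two $\sR$ to the right, the second one disappearing if it
    is on cell $n$.
  \item If $t=n-2$, cells $1,\dots,n-1$ use line (6) in the same way,
    and cell $n$ becomes $\sL$ by line (5).
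  \item If $n-1\leq t<2n-3$, the last cell with a state in $\Gamma$ and
    all cells of the block after it use line (5). The cells before it
    use line (6).
  \end{itemize}
  This proves the claim. In particular the content at time $2n-3$ is
  $m^{2n-3}_1\sL^{n-1}$. Say that the length $n$ is \emph{good} if
  $m^{2n-3}_1\in P$. One more step, using lines (4) and (5), gives:
  \begin{quote}
    $(\star)$\quad A block that grows to length $n$ stays in place for
    $2n-2$ steps. Its content is then $\sR\,\sL^{n-1}$ if $n$ is good.
    Otherwise its content is $\sL^n$, and it dies without growing
    again.
  \end{quote}

  \begin{figure}[t]
    \[
    \begin{array}{r@{\ \ }|@{\ \ }c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
      t=-1 & 0 & 0     & \sR   & \any  & \any & 0\\
      0    & 0 & s     & \sR   & \sR   & \any & 0\\
      1    & 0 & m^1_1 & m^1_2 & \sR   & \sR  & 0\\
      2    & 0 & m^2_1 & m^2_2 & m^2_3 & \sR  & 0\\
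      3    & 0 & m^3_1 & m^3_2 & m^3_3 & \sL  & 0\\
      4    & 0 & m^4_1 & m^4_2 & \sL   & \sL  & 0\\
      5    & 0 & m^5_1 & \sL   & \sL   & \sL  & 0\\
      6    & 0 & \sR\text{ or }\sL & \sL & \sL & \sL & 0
    \end{array}
    \]
    \caption{A block grows to length $n=4$. Time goes downwards, and
      the stars are arbitrary nonzero states.}
    \label{fig:test}
  \end{figure}

  By the choice of $P$, there is an integer $T\geq1$ such that either
  all lengths $n\geq T$ are good, or none of them is. We treat the two
  cases in turn.

  \paragraph{If all lengths $n\geq T$ are good, $\ACA$ is not
    $\mu$-quasi-nilpotent.}
  Consider a block with content $\sR^T$, in any configuration. It keeps
  its first state $\sR$ until it grows, and by $(\star)$ each growth
  leads back to a longer block with first state $\sR$. So it never
  dies. Its last cell is therefore always nonzero and the next cell is
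  always empty. Lemma~\ref{lem:criteria} applies with
  $U=[0\,\sR^T\,0]_{-T}$.

  \paragraph{If no length $n\geq T$ is good, $\ACA$ is
    $\mu$-quasi-nilpotent.}
  Start from a spaced configuration $c$. By $(\star)$, the lengths
  reached by the successive growths of a block are consecutive
  integers, and a growth to a length $n\geq T$ is the last one. Hence
  each block grows at most $T$ times, and a block $[a,b]$ of $c$ always
  stays within $[a-T,b]$.

  Call a block \emph{immortal} if it never dies. As it grows finitely
  often, an immortal block also shrinks finitely often, so from some
  time on it occupies a fixed interval $[a',b]$. We claim that cell
  $a'$ then reaches the state $\sR$. Suppose not. Any other cell of the
  block can only receive an $\sR$ from its left neighbor, so after
  $b-a'$ steps the block contains no $\sR$ ever again. From then on,
  lines (3) and (4) never apply in the block, and line (5) writes $\sL$
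  in cell $b$, then in cell $b-1$, and so on down to $a'$. The block
  then shrinks, a contradiction.

  So cell $a'$ eventually stays in state $\sR$, and yet the block does
  not grow. This means that cell $a'-2$ is nonzero at all large times.
  As cell $a'-1$ is empty and right ends do not move, $a'-2$ is the
  right end of another immortal block. We have shown:
  \begin{quote}
    If $[a,b]$ is an immortal block of $c$, then another immortal block
    of $c$ has its right end in $[a-T-2,\,a-1]$.
  \end{quote}
  Iterating, an immortal block would have infinitely many blocks on its
  left in $c$, separated by gaps of at most $T+1$ cells. This is
  impossible since $c$ is spaced. Thus all blocks die.

  Finally, a cell $i$ can only be visited by the finitely many blocks
  of $c$ that meet $[i,i+T]$. It therefore eventually stays in state
  $0$, and Lemma~\ref{lem:criteria} applies.

  \paragraph{The two reductions.}
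  We have proved that $\ACA$ is $\mu$-quasi-nilpotent exactly when
  $m^t_1\notin P$ for all large $t$. For $P=H$, this says that $M$ does
  not halt. For $P=\Gamma\setminus H$, it says that $M$ halts. In both
  cases $\ACA$ is computable from $M$. So the set of non-halting
  machines, which is not recursively enumerable, many-one reduces both
  to the set of $\mu$-quasi-nilpotent CA and to its complement.\qed
\end{proof}

The two corollaries drawn in~\cite{BPT} follow in the same way as
there.

\begin{corollary}
  The set of pairs $(\ACA,u)$ such that $u$ is persistent for $\ACA$ is
  neither recursively enumerable nor co-recursively enumerable.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:states}, a semi-decision procedure for vanishing
  would detect quasi-nilpotency, by finding that all states but one
  vanish. A semi-decision procedure for persistence would detect its
  failure, by finding two persistent states.\qed
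\end{proof}

\begin{remark}
  The measure only enters through Section~\ref{sec:prop}, where we use
  that it is shift-invariant, that cylinders have positive measure and
  that almost every configuration is spaced. By the ergodic theorem,
  every shift-ergodic measure with full support has these properties.
  The same two reductions therefore work for all such measures.\qed
\end{remark}

\section{Conclusion and Perspectives}

Both halves of the theorem of~\cite{BPT} come from a single local rule.
Two features keep the analysis short. The initial content of a block is
forgotten at its first growth, so no global cleaning is needed. And
when long blocks are doomed, each block can only advance by a bounded
distance, so no estimate of densities is needed either.

This bounded advance depends on the outcome of the computation being
the same for all large lengths, and the argument does not recover the
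$\Pi^0_3$-completeness proved in~\cite{BDPST}. It would be interesting
to know whether that sharper result also has a proof based on a small
explicit rule, without counters.

\end{document}
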